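\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The constrained energy problem on $\Z^d$]
{The constrained energy problem for discrete\\ orthogonal polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constrained minimal energy problem that governs weighted
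polynomials of degree about $ck$ on the lattice points of a dilated convex
body $k\Omega\subset\R^d$. For $d=1$ this is the logarithmic problem of
Rakhmanov, Dragnev and Saff. For $d\ge2$ the energy is no longer defined by a
kernel. In every dimension and for every convex external field, we prove that
there is a unique minimizer, and we determine it. For strongly convex fields it
is the projection of the noncontact set of a plurisubharmonic obstacle problem
on a complex cylinder; the other convex fields are obtained by a passage to
the limit. The minimizer gives the limit distribution of lattice Fekete points
and the $L^1$ asymptotics of Christoffel functions. We also obtain root
asymptotics for the norms of the orthogonal polynomials, and treat a class of
nonconvex fields on the cube. An example shows that the lattice can change the
equilibrium measure even when the unconstrained one satisfies the constraint.
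\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^d$ is a compact convex set with nonempty
interior, $\sigma$ is Lebesgue measure on $\Omega$, and measures on $\Omega$
carry the vague topology. We write $X_k:=\Z^d\cap k\Omega$, and $\Pi_n$ for the
space of polynomials in $d$ variables of total degree at most $n$. We fix $c>0$
and let the degree grow with the grid:
\[
n=n_k,\qquad n_k/k\to c\quad(k\to\infty).
\]

An \emph{external field} is a continuous function $Q:\Omega\to\R$. It puts the
weight $e^{-2kQ(x/k)}$ on $X_k$, and so defines a system of discrete
orthogonal polynomials.

To a set $S\subset X_k$ of $\dim\Pi_n$ points we attach its Vandermonde
determinant, its discrete energy and its counting measure:
\[
\Delta(S):=\Bigl|\det\Bigl(\frac{x^\alpha}{\alpha!}\Bigr)_{x\in S,\,|\alpha|\le n}\Bigr|,
\quad W_k(S):=-\frac{2\log\Delta(S)}{k^{d+1}},\quad
\nu_S:=\frac1{k^d}\sum_{x\in S}\delta_{x/k}.
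\]
The sets that minimize $W_k(S)+2\int Q\,d\nu_S$ are the \emph{Fekete sets}.
Every limit of measures $\nu_S$ belongs to the class
\[
\mathfrak M_\sigma(c):=\{\mu:\ 0\le\mu\le\sigma,\ \mu(\Omega)=c^d/d!\},
\]
so that $\sigma$ acts as a \emph{constraint}. The \emph{energy} and the
\emph{weighted energy} of $\mu\in\mathfrak M_\sigma(c)$ are
\begin{equation}\label{energy}
I(\mu):=\sup_{U}\,\liminf_{k\to\infty}\,\inf_{\nu_S\in U}W_k(S),\qquad
G_Q(\mu):=I(\mu)+2\int Q\,d\mu,
\end{equation}
where $U$ ranges over the vague neighbourhoods of $\mu$.

\begin{problem}
Does $G_Q$ have a unique minimizer in $\mathfrak M_\sigma(c)$? If so, what is
it, and does it govern the asymptotics of the Fekete sets and of the
orthogonal polynomials?
\end{problem}

If $d=1$, then $\Delta(S)$ is a multiple of a product of differences, and $I$
is the logarithmic energy up to an additive constant. The problem was then
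solved by Rakhmanov \cite{R} and by Dragnev and Saff \cite{DS}. Their solution
underlies the asymptotic theory of discrete orthogonal polynomials of one
variable (see \cite{BKMM,Be,KV}). Zorii \cite{Z} has carried the variational
part of this theory to consistent kernels on locally compact spaces and to
vector measures of infinite dimension.

For $d\ge2$ the determinant does not factor into pair interactions, so there
is no kernel to which these methods could be applied. Without the lattice,
pluripotential theory is a substitute: Zaharjuta \cite{Za} proved that the
transfinite diameter exists, and Berman, Boucksom and Witt Nystr\"om
\cite{BBW} proved that Fekete points equidistribute. That theory relies on
multiplying polynomials of small norm. On a grid that changes with the degree
this is impossible, since a polynomial may be small at the nodes and
exponentially large between them. Nor does it suffice to add the condition
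$\mu\le\sigma$ to the pluripotential problem; Example~\ref{ex2} shows that this
gives a wrong answer. Apart from product weights and the explicit classical
families (see \cite{IX}), we know of no earlier result on the existence of the
limit distribution for $d\ge2$, even for the constant weight on a disk.

We solve the problem for all $d$, all $\Omega$ and all convex $Q$, that is, for
log-concave weights. The approach rests on two observations.

The first is that multiplication survives on the \emph{orthogonal complement}
of the weighted polynomials. This complement is a space of Laurent polynomials
with a zero of order greater than $n$ at $(1,\dots,1)$, and its norms are
submultiplicative when $Q$ is convex. Gundlach \cite{G} used the algebraic part
of this duality to study the polynomials that vanish on $X_k$. We use its
metric part to decide which wave packets on the grid are close to weighted
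polynomials and which are almost orthogonal to them
(Proposition~\ref{packets}).

The second is that multiplication by a coordinate preserves the space of
weighted polynomials up to rank $O(k^{d-1})$. This yields a uniform convexity
inequality, which takes the place of the parallelogram identity in the theory
with a kernel (Lemmas~\ref{der} and~\ref{crit}).

In this way we obtain the existence, uniqueness and stability of the minimizer
(Theorem~\ref{exist}), a formula for its density together with the asymptotics
of Christoffel functions (Theorem~\ref{density}), and the root asymptotics of
norms (Theorem~\ref{norms}). On the cube we also treat a class of nonconvex
fields (Theorem~\ref{cube}). Examples are given in Sec.~\ref{examples}.

\section{Preliminaries: projections, plurisubharmonic functions}

Let $\mathcal P^Q_{k,n}\subset\ell^2(X_k)$ be the space of functions
$p(x)e^{-kQ(x/k)}$, $p\in\Pi_n$. Its dimension $N_{k,n}$ does not depend on
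$Q$. Let $P$ be the orthogonal projection onto it, and let $K(x,y)$ be the real
symmetric matrix of $P$. Thus $K(x,x)\in[0,1]$ is the weight divided by the
Christoffel function. Put
\[
\mu_k^Q:=k^{-d}\sum_{x\in X_k}K(x,x)\,\delta_{x/k},\qquad
\rho_k^Q(t):=K(\lfloor kt\rfloor,\lfloor kt\rfloor),\quad t\in\R^d,
\]
where $\rho_k^Q(t):=0$ if $\lfloor kt\rfloor\notin X_k$.

A full system of orthogonal polynomials of degree at most $n$ exists if and
only if $N_{k,n}=\dim\Pi_n$. The number
\[
s(\Omega):=\sup\{n/k:\ N_{k,n}=\dim\Pi_n\},
\]
where now $k$ and $n$ are arbitrary, is positive and finite. If
$c<s(\Omega)$, then $N_{k,n_k}=\dim\Pi_{n_k}$ for large $k$ (see \cite{G}; this
also follows from \eqref{upper} below). If $c>s(\Omega)$, then all $\Delta(S)$
vanish for large $k$. For example, $s([0,1]^d)=1$.

Choose a real basis of $\Pi_n|_{X_k}$, taking the monomials
$x^\alpha/\alpha!$ whenever they are independent. Let $Z_k(Q)$ be its Gram
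determinant for the weight $e^{-2kQ(x/k)}$, and put
$F_k(Q):=k^{-d-1}\log Z_k(Q)$. If $N_{k,n}=\dim\Pi_n$, the Cauchy--Binet
formula gives
\begin{equation}\label{CB}
Z_k(Q)=\sum_S\exp\Bigl(-k^{d+1}\Bigl[W_k(S)+2\int Q\,d\nu_S\Bigr]\Bigr).
\end{equation}

We shall work on the Stein manifold
\[
Y:=\C^d/2\pi i\Z^d=\{\zeta=\xi+i\theta:\ \xi\in\R^d,\ \theta\in\T^d\},
\qquad\T^d:=\R^d/2\pi\Z^d.
\]
The pairing $\ip\cdot\cdot$ on $\C^d$ is bilinear, and integrals over $Y$ and
$\C^d$ are taken with respect to Lebesgue measure. We need two classical facts
on plurisubharmonic (psh) functions. In both, $C_d$ depends only on $d$.
\begin{itemize}
\item[(H$_1$)] \cite[Th.~4.4.5]{H} \emph{If $v$ is psh in the unit ball of
$\C^d$, $v(0)=0$ and $v<1$, then $\int_{|z|<1/2}e^{-v}\le C_d$.}
\item[(H$_2$)] \cite[Th.~5.1]{De} \emph{Let $V\not\equiv-\infty$ be psh on $Y$,
with Levi form at least $\gamma>0$ on a ball $U$. Let $h$ be a smooth
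$\bar\partial$-closed $(0,1)$-form with compact support in $U$ and
$\int|h|^2e^{-V}<\infty$. Then $\bar\partial v=h$ has a solution on $Y$ with
$\int|v|^2e^{-V}\le C_d\gamma^{-1}\int|h|^2e^{-V}$.}
\end{itemize}

\section{Elementary properties of $F_k(Q)$}

In this section $Q$ need not be convex. For measures of equal mass, we write
$\|\mu-\nu\|_*$ for the supremum of $\int f\,d(\mu-\nu)$ over all
$1$-Lipschitz functions $f$.

\subsection{Dependence on the field}
The rank argument in the next lemma is familiar for one variable
(cf.~\cite{BD}).

\begin{lemma}\label{der}
There is a constant $M$, independent of $k$ and $Q$, with the following
properties.
\begin{itemize}
\item[\rm(i)] For real $f\in C(\Omega)$, the function
$\varepsilon\mapsto F_k(Q+\varepsilon f)$ is convex, with derivative
$-2\int f\,d\mu_k^{Q+\varepsilon f}$. If $f$ is $1$-Lipschitz, its second
derivative is at most~$M$.
\item[\rm(ii)] $\|\rho_k^{Q+\varepsilon|t|^2}-\rho_k^Q\|_{L^1}\le M\varepsilon$
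for all $\varepsilon>0$.
\item[\rm(iii)] $\|\mu_k^Q-\mu_k^{Q'}\|_*^2\le2Mk^{-d}N_{k,n}\|Q-Q'\|_\infty$
for every field $Q'$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $f$ with the operator of multiplication by $f(x/k)$. If $f$ is a
polynomial of degree $m$, then $(1-P)f$ vanishes on $\mathcal P^Q_{k,n-m}$.
Hence
\begin{equation}\label{rank}
\operatorname{rank}\,(1-P)fP\le\dim\Pi_n-\dim\Pi_{n-m}=O(k^{d-1}).
\end{equation}
Let $B$ be the matrix whose columns are the weighted basis vectors for the
field $Q+\varepsilon f$. Then $Z_k=\det B^TB$, $P=B(B^TB)^{-1}B^T$ and
$dB/d\varepsilon=-kfB$. Therefore
\[
\frac{dF_k}{d\varepsilon}=-2k^{-d}\tr(fP),\qquad
\frac{dP}{d\varepsilon}=-k\bigl[(1-P)fP+Pf(1-P)\bigr],
\]
\[
\frac{d^2F_k}{d\varepsilon^2}=4k^{1-d}\|(1-P)fP\|_{\rm HS}^2
=2k^{1-d}\sum_{x,y}\bigl(f(x/k)-f(y/k)\bigr)^2K(x,y)^2 .
\]
For a $1$-Lipschitz $f$, the last expression is at most the sum of the same
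expressions for the $d$ coordinate functions, and these are bounded by
\eqref{rank}. This proves (i). For $f=|t|^2$, \eqref{rank} shows that
$dP/d\varepsilon$ has trace norm $O(k^d)$. The trace norm dominates the
$\ell^1$ norm of the diagonal, and (ii) follows.

Finally, for a $1$-Lipschitz $f$, assertion (i) gives
\begin{align*}
2\varepsilon\int f\,d(\mu_k^Q-\mu_k^{Q'})
&\le F_k(Q)-F_k(Q+\varepsilon f)+\tfrac12M\varepsilon^2
+F_k(Q'+\varepsilon f)-F_k(Q')\\
&\le4k^{-d}N_{k,n}\|Q-Q'\|_\infty+\tfrac12M\varepsilon^2 .
\end{align*}
Optimizing in $\varepsilon$, we get (iii).
\end{proof}

\subsection{A criterion for unique solvability}
As in \cite{BBW}, differentiability in the field leads to equidistribution.

\begin{lemma}\label{crit}
Let $c<s(\Omega)$. Suppose that $\mu_k^Q\to\lambda$ vaguely and
$F_k(Q)\to F\in\R$. Then $\lambda\in\mathfrak M_\sigma(c)$,
$G_Q(\lambda)=-F$, and
\begin{equation}\label{stab}
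G_Q(\mu)\ge G_Q(\lambda)+\frac2M\,\|\mu-\lambda\|_*^2
\quad\text{for all }\mu\in\mathfrak M_\sigma(c).
\end{equation}
Moreover, $\nu_{S_k}\to\lambda$ and $W_k(S_k)\to I(\lambda)$ for any Fekete
sets $S_k$.
\end{lemma}

\begin{proof}
We have $\lambda\in\mathfrak M_\sigma(c)$, because $0\le K(x,x)\le1$ and
$k^{-d}N_{k,n}\to c^d/d!$. Let $f$ be $1$-Lipschitz. By \eqref{CB} and
Lemma~\ref{der}(i), every $S$ satisfies
\[
W_k(S)+2\int(Q+\varepsilon f)\,d\nu_S\ge-F_k(Q+\varepsilon f)
\ge-F_k(Q)+2\varepsilon\int f\,d\mu_k^Q-\tfrac12M\varepsilon^2 .
\]
The best choice of $\varepsilon$ yields
\begin{equation}\label{disc}
W_k(S)+2\int Q\,d\nu_S+F_k(Q)\ge\frac2M\Bigl(\int f\,d(\nu_S-\mu_k^Q)\Bigr)^2 .
\end{equation}
By \eqref{energy}, it follows that
$G_Q(\mu)+F\ge2M^{-1}\|\mu-\lambda\|_*^2$ on $\mathfrak M_\sigma(c)$.

The sum \eqref{CB} has at most $2^{|X_k|}$ terms. So for a Fekete set the left
side of \eqref{disc} is $O(1/k)$. Hence $\nu_{S_k}\to\lambda$ and
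$W_k(S_k)\to-F-2\int Q\,d\lambda$. This gives $G_Q(\lambda)\le-F$, and all the
assertions follow.
\end{proof}

\section{Main results}

\subsection{Standing assumption}
Except in Sec.~\ref{nonconvex} and Sec.~\ref{proofcube}, the field $Q$ is from
now on \emph{convex}. No smoothness of $Q$ or $\partial\Omega$ is assumed. We
call $Q$ \emph{strongly convex} if $Q-\kappa|t|^2/2$ is convex for some
$\kappa>0$.

\subsection{Existence and uniqueness of the minimizer}

\begin{theorem}\label{exist}
Let $c<s(\Omega)$. Then $G_Q$ has a unique minimizer $\lambda^Q_c$ in
$\mathfrak M_\sigma(c)$. The minimum is finite, and the stability inequality
\eqref{stab} holds. Both $\mu_k^Q$ and the counting measures of arbitrary
Fekete sets converge vaguely to $\lambda_c^Q$. If $Q'$ is another convex
field, then
\[
\|\lambda^Q_c-\lambda^{Q'}_c\|_*^2\le2M\,\frac{c^d}{d!}\,\|Q-Q'\|_\infty .
\]
\end{theorem}

\subsection{Description of the minimizer}
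Consider the Legendre transform of $Q$ as a psh function on $Y$:
\[
\varphi(\xi+i\theta)=\varphi(\xi):=\max_{t\in\Omega}\,\bigl(\ip t\xi-Q(t)\bigr).
\]
Define
\begin{equation}\label{env}
u_c:=\sup\bigl\{v\text{ psh on }Y:\ v\le\varphi,\
v(\zeta)\le c\log|\zeta|+O(1)\text{ as }\zeta\to0\bigr\},
\end{equation}
where $v\equiv-\infty$ is allowed, and put $D_c:=\{u_c<\varphi\}$.

By the three circles theorem, every competitor satisfies
$v(\zeta)\le c\log|\zeta|+\max_{|\xi|\le1}\varphi$ for $|\zeta|\le1$. So the
upper semicontinuous regularization of $u_c$ is again a competitor, and it
equals $u_c$. In particular, the sets $D_c$ are open. They increase with $c$.

\begin{theorem}\label{density}
For every $c>0$, the functions $\rho_k^Q$ converge in $L^1(\R^d)$ to a function
$\rho^Q_{[c]}$ that vanishes outside $\Omega$. If $Q$ is strongly convex, then
\begin{equation}\label{formula}
\rho^Q_{[c]}(t)=\frac1{(2\pi)^d}\,
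\bigl|\{\theta\in\T^d:\ \nabla Q(t)+i\theta\in D_c\}\bigr|
\quad\text{for a.e. }t\in\Omega.
\end{equation}
For every convex $Q$,
$\|\rho^{Q}_{[c]}-\rho^{Q+\varepsilon|t|^2}_{[c]}\|_{L^1}\le M\varepsilon$. If
$c<s(\Omega)$, then $\lambda_c^Q=\rho^Q_{[c]}\,\sigma$.
\end{theorem}

\begin{remark}
Formula \eqref{formula} explains the constraint geometrically. Up to null sets,
a point $t$ is saturated when the torus $\nabla Q(t)+i\T^d$ lies in $D_c$, and it
is void when this torus misses $D_c$. For $d=1$, the family $(D_c)$ is the weak
Hele-Shaw flow from a point source on a cylinder (see \cite{RW2}, and \cite{M}
for higher dimensions). On compact manifolds, Berman \cite{Ber} and Ross and
Witt Nystr\"om \cite{RW1} have related such envelopes to Bergman kernels. Our
proof follows their pattern of an extremal estimate off the contact set and a
$\bar\partial$-construction on it.
\end{remark}

The next assertion is the counterpart of the theorem on zeros in \cite{DS,R}.
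Indeed, for $d=1$ and $f(t)=t$, the eigenvalues below are the scaled zeros of
the orthogonal polynomial of degree $n+1$.

\begin{corollary}\label{zeros}
Let $f$ be a real polynomial, and let $a_1,a_2,\dots$ be the eigenvalues of the
compression of $f(x/k)$ to $\mathcal P^Q_{k,n}$. Then
$k^{-d}\sum_j\delta_{a_j}$ converges vaguely to the image of
$\rho^Q_{[c]}\,\sigma$ under $f$.
\end{corollary}

\subsection{Norms of the orthogonal polynomials}
Let $\prec$ be the graded lexicographic order, and put
\[
h_k(\alpha):=\min_{(a_\beta)}\,\Bigl\|\Bigl(\frac{x^\alpha}{\alpha!}
+\sum_{\beta\prec\alpha}a_\beta x^\beta\Bigr)e^{-kQ(x/k)}\Bigr\|_{\ell^2(X_k)} .
\]
Thus $\alpha!\,h_k(\alpha)$ is the norm of the monic orthogonal polynomial with
leading term $x^\alpha$. Write
$\Sigma_r:=\{a\in[0,\infty)^d:\ a_1+\dots+a_d<r\}$.

\begin{theorem}\label{norms}
There is a continuous log-concave function
$\tau:\Sigma_{s(\Omega)}\to(0,\infty)$ such that
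$h_k(\alpha)^{1/k}\to\tau(a)$ whenever $k\to\infty$ and
$\alpha/k\to a\in\Sigma_{s(\Omega)}$. For $c<s(\Omega)$,
\[
G_Q(\lambda_c^Q)=-\lim_{k\to\infty}F_k(Q)=-2\int_{\Sigma_c}\log\tau(a)\,da .
\]
\end{theorem}

\subsection{Nonconvex fields}\label{nonconvex}
On the unit cube, let
\[
\Lambda(t):=\sum_{j=1}^d\bigl[t_j\log t_j+(1-t_j)\log(1-t_j)\bigr].
\]

\begin{theorem}\label{cube}
Let $\Omega=[0,1]^d$ and $c<1$, and let $Q$ be any field such that $\Lambda-Q$
is convex. Then $\mu_k^Q$ converges vaguely to
$\lambda:=\bigl(1-\rho^{\Lambda-Q}_{[d-c]}\bigr)\sigma$. This measure is the
unique minimizer of $G_Q$, it satisfies \eqref{stab}, and it is the limit
distribution of the Fekete sets.
\end{theorem}

This covers all concave fields, and all $C^2$ fields whose Hessian is at most
$4$ times the identity, whatever the number of their wells.

\begin{remark}
For an arbitrary continuous field, the proof of Lemma~\ref{crit} shows that
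$\|\nu_{S_k}-\mu_k^Q\|_*=O(k^{-1/2})$ for Fekete sets. For $d\ge2$ we have not
proved that these two sequences converge in that generality.
\end{remark}

The proofs are given in Secs.~\ref{proofdensity}--\ref{proofcube}. The main step
is the dichotomy established in the next section.

\section{Duality and wave packets}

\subsection{The orthogonal complement}
For $b\in\ell^2(X_k)$, define a holomorphic function on $Y$ by
\[
Lb(\zeta):=\sum_{x\in X_k}b(x)\,e^{\ip x\zeta-kQ(x/k)} .
\]
Its Taylor coefficient at $\zeta^\alpha$ is
$\sum_xb(x)e^{-kQ(x/k)}x^\alpha/\alpha!$. Hence
\begin{equation}\label{dual}
Pb=0\iff Lb\text{ vanishes at $0$ to an order greater than }n .
\end{equation}

In the rest of this section, $Q-\kappa|t|^2/2$ is convex, where $\kappa>0$. Then
$\varphi\in C^1(\R^d)$, the map $\nabla\varphi$ is $1/\kappa$-Lipschitz, and
$|\xi|^2/(2\kappa)-\varphi$ is convex. Moreover, $\nabla\varphi(\xi)=t$ whenever
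$\xi$ is a subgradient of $Q$ at $t$. For functions on $Y$, put
\[
\|f\|_k^2:=k^{d/2}\int_Y|f|^2e^{-2k\varphi}.
\]

\begin{lemma}\label{bergman}
Every holomorphic function $f$ on $Y$ with $\|f\|_k<\infty$ has the form $Lb$,
with $b$ supported in $k\Int\Omega$. For such $b$,
\begin{equation}\label{parseval}
\|Lb\|_k^2=\sum_x|b(x)|^2J_k(x)\ge(2\pi)^d(\pi\kappa)^{d/2}\,\|b\|^2,
\end{equation}
where
$J_k(x):=(2\pi)^dk^{d/2}\int_{\R^d}e^{2(\ip x\xi-k\varphi(\xi)-kQ(x/k))}\,d\xi$.
\end{lemma}

\begin{proof}
Expand $f$ in the exponentials $e^{\ip x\zeta}$, $x\in\Z^d$, and apply
Parseval's identity in $\theta$. If $x/k\notin\Int\Omega$, there is $w\ne0$ with
$\ip{x/k-t}{w}\ge0$ for all $t\in\Omega$. Then $\ip x\xi-k\varphi(\xi)$ does not
decrease in the direction $w$, so $\|e^{\ip x\zeta}\|_k=\infty$ and this term is
absent from the expansion.

If $x/k\in\Int\Omega$, let $\xi_1$ be a subgradient of $Q$ at $x/k$. Then
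\[
k\varphi(\xi)\le\ip x\xi-kQ(x/k)+k|\xi-\xi_1|^2/(2\kappa),
\]
whence $J_k(x)\ge(2\pi)^d(\pi\kappa)^{d/2}$.
\end{proof}

\subsection{The dichotomy for wave packets}
Call $t\in\Int\Omega$ \emph{regular} if $Q$ has a second order Taylor expansion
at $t$. By Alexandrov's theorem, almost every point of $\Omega$ is regular.
Given $g\in C_0^\infty(\R^d)$, $t\in\R^d$ and $\theta\in\T^d$, define the
\emph{wave packet}
\[
e_{t,\theta}(x):=k^{-d/4}\,g\Bigl(\frac{x-kt}{\sqrt k}\Bigr)\,e^{-i\ip x\theta},
\qquad x\in X_k .
\]

\begin{proposition}\label{packets}
Let $t$ be regular, and put $\zeta_0:=\nabla Q(t)+i\theta$.
\begin{itemize}
\item[\rm(i)] If $\zeta_0\in D_a$ for some $a\in(0,c)$, then
$\|(1-P)e_{t,\theta}\|\to0$.
\item[\rm(ii)] If $\zeta_0$ is a Lebesgue density point of the closed set
$Y\setminus D_a$ for some $a>c$, then $\|Pe_{t,\theta}\|\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
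Write $e:=e_{t,\theta}$ and $\xi_0:=\nabla Q(t)$, and let $H\ge\kappa$ be the
Hessian of $Q$ at $t$. We use the variables $y=(x-kt)/\sqrt k$ and
$z=\sqrt k\,(\zeta-\zeta_0)$, and put
\begin{align*}
q_k(y)&:=k\bigl[Q(t+y/\sqrt k)-Q(t)\bigr]-\sqrt k\,\ip{\xi_0}y,\\
q_k^*(w)&:=k\bigl[\varphi(\xi_0+w/\sqrt k)-\varphi(\xi_0)\bigr]-\sqrt k\,\ip tw .
\end{align*}
Then $q_k(y)\ge\kappa|y|^2/2$, and $q_k(y)\to\ip{Hy}y/2$ locally uniformly. Since
$q_k^*$ is the Legendre transform of $q_k$, it follows that
$q_k^*(w)\to\ip{H^{-1}w}w/2$ locally uniformly. From
$\varphi(\xi_0)=\ip t{\xi_0}-Q(t)$ we get, for every $b$,
\begin{equation}\label{local}
|Lb(\zeta)|\,e^{-k\varphi(\zeta)}
=e^{-q_k^*(\re z)}\,\Bigl|\sum_xb(x)\,e^{i\ip x\theta}e^{\ip yz-q_k(y)}\Bigr| .
\end{equation}

\emph{Proof of} (i). Let $Pb=0$ and $\|b\|=1$. By the Cauchy--Schwarz
inequality, $|Lb|\le|X_k|^{1/2}e^{k\varphi}$. In view of \eqref{dual}, for large
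$k$ the function $k^{-1}\log(|X_k|^{-1/2}|Lb|)$ is a competitor in the definition
of $u_a$. Thus
\begin{equation}\label{extremal}
|Lb|\,e^{-k\varphi}\le|X_k|^{1/2}\,e^{k(u_a-\varphi)} .
\end{equation}
By upper semicontinuity, the right side is exponentially small in a fixed
neighbourhood of $\zeta_0$. For $\eta\in\R^d$, put
\[
\tilde e_\eta(x):=k^{-d/4}e^{-q_k(y)-i\ip y\eta}\,e^{-i\ip x\theta}.
\]
By \eqref{local} with $z=i\eta$ and by \eqref{extremal}, the scalar product of
$b$ and $\tilde e_\eta$ tends to $0$ uniformly in $b$. That is,
$\|(1-P)\tilde e_\eta\|\to0$.

The functions $g_\eta(y):=e^{-\ip{Hy}y/2-i\ip y\eta}$ span a dense subspace of
$L^2(\R^d)$, since the Fourier transform is injective. For any finite linear
combination, dominated convergence of Riemann sums gives
\[
\Bigl\|e-\sum_j\gamma_j\tilde e_{\eta_j}\Bigr\|\to
\Bigl\|g-\sum_j\gamma_jg_{\eta_j}\Bigr\|_{L^2} .
\]
The limit can be made arbitrarily small, and (i) follows.

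\emph{Proof of} (ii). We shall cut off $E:=Le$ at $|z|\approx R$ and correct the
result to a holomorphic function with a zero of high order at $\zeta=0$. Below,
$R\ge1$, the index $k$ is large in terms of $R$, and the constants $C$ depend on
neither.

\emph{Step 1: concentration of $E$.} By \eqref{local} and the convergence of
Riemann sums, $\Phi_k(z):=k^{-d/4}|E(\zeta)|e^{-k\varphi(\zeta)}$ converges
locally uniformly on $\C^d$ to
\[
\Phi(z):=e^{-\ip{H^{-1}\re z}{\re z}/2}\,
\Bigl|\int g(y)\,e^{\ip yz-\ip{Hy}y/2}\,dy\Bigr| .
\]
By the Paley--Wiener estimate, $\Phi$ decays faster than every power of $|z|$.
By Plancherel's theorem, $\int\Phi^2=J\|g\|_{L^2}^2$, where
$J:=(2\pi)^d(\pi^d\det H)^{1/2}$. On the other hand,
\[
J_k(x)=(2\pi)^d\int_{\R^d}e^{2(\ip yw-q_k^*(w)-q_k(y))}\,dw\to J
\]
uniformly for bounded $y$. Here the convergence is dominated: by convexity, for
every $A$ there is $r$ such that $q_k^*(w)\ge A|w|$ for $|w|\ge r$ and large $k$.
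Hence $\|E\|_k^2\to\int\Phi^2$, by \eqref{parseval}. The ball $|z|<R$ contributes
$\int_{|z|<R}\Phi_k^2$ to $\|E\|_k^2$.

Let $\chi(\zeta):=\chi_0(z/R)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$,
$\chi_0=1$ on the unit ball, and the support of $\chi_0$ lies in the ball of
radius $2$. We conclude that
\begin{equation}\label{tail}
\limsup_{k\to\infty}\,\|(1-\chi)E\|_k^2\le\int_{|z|\ge R}\Phi^2 .
\end{equation}

\emph{Step 2: integrability of the weight.} Put
$\psi_k(z):=k(u_a-\varphi)(\zeta)\le0$. We claim that
\begin{equation}\label{skoda}
\int_{|z|\le2R}e^{-2\psi_k}\le CR^{2d}.
\end{equation}
Suppose that $\psi_k(z')=0$. The function $2\psi_k(z)+|z-z'|^2/\kappa$ is psh,
because $|\xi|^2/(2\kappa)-\varphi$ is convex. It vanishes at $z'$ and is less
than $1$ for $|z-z'|<\sqrt\kappa$. By (H$_1$), the integral of $e^{-2\psi_k}$
over $|z-z'|<\sqrt\kappa/2$ is at most $C$. Now cover $\{|z|\le2R\}$ by
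$CR^{2d}$ open balls of radius $\sqrt\kappa/4$. Since $\zeta_0$ is a density
point of $\{u_a=\varphi\}$, for large $k$ each of them contains such a point
$z'$. This proves \eqref{skoda}.

\emph{Step 3: the correction.} Let $\varphi_k$ be the convolution of $\varphi$
with a fixed even nonnegative mollifier on $\R^d$, scaled to radius $k^{-1/2}$.
Then $\varphi_k$ is convex and $\varphi\le\varphi_k\le\varphi+1/(2\kappa k)$.
The Hessian of $\varphi_k$ at $\xi_0+w/\sqrt k$ is the Hessian at $w$ of a fixed
mollification of $q_k^*$. It therefore tends to $H^{-1}$, locally uniformly
in~$w$.

Fix $\delta\in(0,1)$ with $(1-\delta)a>c$, and consider the psh function
\[
V:=2k\bigl[(1-\delta)u_a+\delta\varphi_k\bigr].
\]
It satisfies $2k\varphi+2\psi_k\le V\le2k\varphi+1/\kappa$. On $|z|<3R$ its Levi
form in the variable $\zeta$ is at least $k/C$, while
$|\bar\partial\chi|^2\le Ck$. By (H$_2$) there is $v$ with
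$\bar\partial v=E\,\bar\partial\chi$ and
\[
\|v\|_k^2\le Ck^{d/2}\int_Y|v|^2e^{-V}
\le C\int_{R\le|z|\le2R}\Phi_k^2\,e^{-2\psi_k}.
\]
Together with \eqref{skoda}, this gives
\begin{equation}\label{corr}
\limsup_{k\to\infty}\,\|v\|_k^2\le CR^{2d}\sup_{|z|\ge R}\Phi^2 .
\end{equation}

The function $f:=\chi E-v$ is holomorphic, and $f=Lb$ by Lemma~\ref{bergman}.
Since $u_a(0)=-\infty$, we have $\zeta_0\ne0$, so $f=-v$ near $0$. Therefore
$|f|^2|\zeta|^{-2k(1-\delta)a}$ is integrable near $0$. It follows that $f$
vanishes there to an order greater than $k(1-\delta)a-d$, and this exceeds $n$
for large $k$. By \eqref{dual}, $Pb=0$. Using \eqref{parseval}, we obtain
\[
\|Pe\|\le\|e-b\|\le C\|E-f\|_k\le C\bigl(\|(1-\chi)E\|_k+\|v\|_k\bigr).
\]
Let $k\to\infty$ and then $R\to\infty$. Assertion (ii) follows from
\eqref{tail}, \eqref{corr} and the decay of $\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{density}}\label{proofdensity}

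Suppose first that $Q$ is strongly convex. Fix a real $g\in C_0^\infty(\R^d)$
with $\|g\|_{L^2}=1$, and let $dm:=(2\pi)^{-d}dt\,d\theta$ on $\R^d\times\T^d$.
The norms $\|e_{t,\theta}\|$ are uniformly bounded. They tend to $1$ for
$t\in\Int\Omega$, and they vanish when $\operatorname{dist}(t,\Omega)>C/\sqrt k$.
Integrating first in $\theta$ and then in $t$, we find that
\begin{equation}\label{frame}
k^d\int e_{t,\theta}\,e_{t,\theta}^*\,dm=1\quad\text{on }\ell^2(X_k).
\end{equation}
In particular, $k^{-d}N_{k,n}=\int\|Pe_{t,\theta}\|^2\,dm$.

For $a>0$, let $\Theta_a$ be the set of all $(t,\theta)$ such that $t$ is regular
and $\nabla Q(t)+i\theta\in D_a$. These sets increase with $a$. The points of
$Y\setminus D_a$ that are not density points form a null set. The Lipschitz map
$\xi+i\theta\mapsto(\nabla\varphi(\xi),\theta)$ takes null sets to null sets, and
it takes $\nabla Q(t)+i\theta$ to $(t,\theta)$. So Proposition~\ref{packets}
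shows that, for $0<a'<c<a''$,
\begin{equation}\label{ae}
\|(1-P)e_{t,\theta}\|\to0\ \text{ on }\Theta_{a'},\qquad
\|Pe_{t,\theta}\|\to0\ \text{ a.e. outside }\Theta_{a''} .
\end{equation}
Consequently,
\[
m(\Theta_{a'})\le\liminf_{k\to\infty}k^{-d}N_{k,n}
\le\limsup_{k\to\infty}k^{-d}N_{k,n}\le m(\Theta_{a''}).
\]
This holds for every $c>0$ and every sequence of degrees with $n_k/k\to c$.
Apply it to the degrees $n^\pm=\lfloor(c\pm2\varepsilon)k\rfloor$. Since
$N_{k,n^+}-N_{k,n^-}\le\dim\Pi_{n^+}-\dim\Pi_{n^-}$, we get
\[
m(\Theta_{c+\varepsilon})-m(\Theta_{c-\varepsilon})
\le\frac{(c+2\varepsilon)^d-(c-2\varepsilon)^d}{d!}.
\]
The right side tends to $0$ with $\varepsilon$. Hence \eqref{ae} implies that
$\|(P-1_{\Theta_c}(t,\theta))e_{t,\theta}\|\to0$ almost everywhere.

Put $T:=k^d\int_{\Theta_c}e_{t,\theta}\,e_{t,\theta}^*\,dm$. By \eqref{frame} and
bounded convergence, the trace norm of $P-T$ is at most
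\[
k^d\int\|(P-1_{\Theta_c}(t,\theta))e_{t,\theta}\|\,\|e_{t,\theta}\|\,dm=o(k^d).
\]
Thus $\sum_x|K(x,x)-T(x,x)|=o(k^d)$. Let $\rho$ be the right side of
\eqref{formula}, extended by zero, and let $G_k(t):=k^{d/2}g(\sqrt k\,t)^2$. Then
$T(x,x)=(\rho*G_k)(x/k)$. The functions $\rho*G_k$ lie between $0$ and $1$,
converge to $\rho$ in $L^1$, and have gradients $O(\sqrt k)$. Hence
$\rho_k^Q\to\rho$ in $L^1$, which proves \eqref{formula}.

If $Q$ is merely convex, then $Q+\varepsilon|t|^2$ is strongly convex for every
$\varepsilon>0$. By Lemma~\ref{der}(ii), $(\rho_k^Q)$ is a Cauchy sequence in
$L^1$, and its limit satisfies the stated estimate.

In all cases $\mu_k^Q\to\rho^Q_{[c]}\,\sigma$ vaguely. For $c<s(\Omega)$, this
measure is identified with the minimizer at the end of the next section.
\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{zeros}]
By \eqref{rank}, for each $j\ge1$ the operator $Pf^jP-(PfP)^j$ has rank
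$O(k^{d-1})$, and its norm is bounded. So
$k^{-d}\tr(PfP)^j\to\int f^j\rho^Q_{[c]}\,d\sigma$. The total masses also
converge, and all the eigenvalues lie in a fixed interval.
\end{proof}

\section{Proofs of Theorems~\ref{norms} and~\ref{exist}}

We apply the subadditivity method of Zaharjuta \cite{Za} (cf.~also \cite{W}) to
the dual extremal problem. Say that $b\in\ell^2(X_k)$ has \emph{type} $\alpha$
if the Taylor series of $Lb$ at $0$ is $\zeta^\alpha$ plus multiples of monomials
$\zeta^\beta$ with $\beta\succ\alpha$. By Hilbert space duality,
$1/h_k(\alpha)$ is the least $\ell^2$ norm of a vector of type $\alpha$. Let
$\ell_k(\alpha)$ be the logarithm of the least $\ell^1$ norm of such a vector,
with $\ell_k(\alpha):=\infty$ if there is none. Then
\begin{equation}\label{l12}
-\log h_k(\alpha)\le\ell_k(\alpha)\le-\log h_k(\alpha)+\tfrac12\log|X_k| .
\end{equation}

Let $r_0:=\max_\Omega|t|$. We have
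\begin{align}
\ell_{k+m}(\alpha+\beta)&\le\ell_k(\alpha)+\ell_m(\beta),\label{sub}\\
\ell_k(\alpha)&\le\ell_k(\alpha+\gamma)+\log\frac{(kr_0)^{|\gamma|}}{\gamma!},\label{diff}\\
\ell_k(\alpha)&\ge-k\,(\|Q\|_\infty+dr_0).\label{lower}
\end{align}
To obtain \eqref{sub}, multiply the two extremal functions and use the
inequality
\[
(k+m)\,Q\Bigl(\frac{x+x'}{k+m}\Bigr)\le kQ(x/k)+mQ(x'/m),
\qquad x\in X_k,\ x'\in X_m .
\]
To obtain \eqref{diff}, apply $\frac{\alpha!}{(\alpha+\gamma)!}\partial^\gamma$
to $Lb$. This turns type $\alpha+\gamma$ into type $\alpha$, and multiplies
$b(x)$ by a number of modulus at most $|x^\gamma|/\gamma!$. Inequality
\eqref{lower} follows from $\sum_xb(x)e^{-kQ(x/k)}x^\alpha/\alpha!=1$.

Choose $k_0$ so that $X_r\ne\varnothing$, and hence $\ell_r(0)<\infty$, for all
$r\ge k_0$. Given $m$, we write large integers $k$ as
\begin{equation}\label{div}
k=qm+r,\qquad k_0\le r<k_0+m .
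\end{equation}
Let $c'<s(\Omega)$, and choose $m$ and $n'>c'm$ with $N_{m,n'}=\dim\Pi_{n'}$. Then
$\ell_m(\beta)<\infty$ for $|\beta|\le n'$. For large $k$, every $\alpha$ with
$|\alpha|\le c'k$ is a sum of $q$ such multi-indices. So \eqref{sub} gives
\begin{equation}\label{upper}
\ell_k(\alpha)\le C(c')\,k\quad\text{for }|\alpha|\le c'k\text{ and large }k.
\end{equation}

Now fix $a\in\Sigma_{s(\Omega)}$. Take any sequences with $k_i,m_j\to\infty$,
$\alpha_i/k_i\to a$ and $\beta_j/m_j\to a$. We claim that
\begin{equation}\label{claim}
\limsup_{i\to\infty}\frac{\ell_{k_i}(\alpha_i)}{k_i}
\le A:=\liminf_{j\to\infty}\frac{\ell_{m_j}(\beta_j)}{m_j}.
\end{equation}
Both sides are finite, by \eqref{lower} and \eqref{upper}. Choose
$a'\in\Sigma_{s(\Omega)}$ that exceeds $a$ in every coordinate, and let
$\varepsilon>0$. Put
\[
m':=\lceil\varepsilon m_j\rceil,\qquad m:=m_j+m',\qquad
\beta:=\beta_j+\lfloor m'a'\rfloor,\qquad\delta:=\beta/m-a .
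\]
As $j\to\infty$, we have $\delta\to\varepsilon(a'-a)/(1+\varepsilon)$. Fix a large
$j$. Then $\delta$ has positive coordinates, and
$\ell_m(\beta)\le\ell_{m_j}(\beta_j)+Cm'$ by \eqref{sub} and \eqref{upper}.

Write $k_i$ as in \eqref{div}. For large $i$, the vector
$\gamma:=q\beta-\alpha_i$ has positive coordinates, and $\gamma/k_i\to\delta$.
From \eqref{diff}, \eqref{sub} and $p!\ge(p/\mathrm e)^p$ we get
\[
\limsup_{i\to\infty}\frac{\ell_{k_i}(\alpha_i)}{k_i}
\le\frac{\ell_m(\beta)}m+\sum_{\nu=1}^d\delta_\nu\log\frac{\mathrm er_0}{\delta_\nu}.
\]
As $j\to\infty$, the lower limit of the right side is at most
$(A+C\varepsilon)/(1+\varepsilon)+O(\varepsilon\log(1/\varepsilon))$. Letting
$\varepsilon\to0$, we obtain \eqref{claim}.

Thus $\ell_k(\alpha)/k$ has a finite limit $\ell(a)$ as $k\to\infty$ and
$\alpha/k\to a$. Since this holds along all sequences, $\ell$ is continuous. By
\eqref{sub} it is convex. In view of \eqref{l12}, the function $\tau:=e^{-\ell}$
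has the properties stated in Theorem~\ref{norms}.

Let $c<s(\Omega)$. The Gram--Schmidt process gives
$Z_k(Q)=\prod_{|\alpha|\le n}h_k(\alpha)^2$. By \eqref{lower}, \eqref{upper} and
bounded convergence,
\[
F_k(Q)\to2\int_{\Sigma_c}\log\tau(a)\,da .
\]
In Sec.~\ref{proofdensity} we showed that $\mu_k^Q\to\rho^Q_{[c]}\,\sigma$. So
Lemma~\ref{crit} applies with $\lambda=\rho^Q_{[c]}\,\sigma$. Together with
Lemma~\ref{der}(iii), it proves Theorem~\ref{exist} and the last assertions of
Theorems~\ref{density} and~\ref{norms}.\hfill$\square$

\section{Proof of Theorem~\ref{cube}}\label{proofcube}

We use the particle--hole duality, which is well known for one variable
\cite{Bo}. Here $X_k=\{0,\dots,k\}^d$. Put
$\omega(x):=\prod_j(-1)^{x_j}\binom k{x_j}$ and $n^*:=dk-n-1$.

Every monomial of degree less than $dk$ has some exponent less than $k$. Hence
$\sum_x\omega(x)p(x)p^*(x)=0$ for all $p\in\Pi_n$ and $p^*\in\Pi_{n^*}$. Moreover,
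$N_{k,n}$ is the number of $\alpha\in\{0,\dots,k\}^d$ with $|\alpha|\le n$, so
$N_{k,n}+N_{k,n^*}=|X_k|$. Therefore the orthogonal complement of
$\mathcal P^Q_{k,n}$ is $\omega\,e^{kQ(\cdot/k)}\,\Pi_{n^*}$.

Up to the signs of $\omega$, this is the space $\mathcal P^{Q_k}_{k,n^*}$, where
$Q_k(x/k):=-Q(x/k)-k^{-1}\log|\omega(x)|$. By Stirling's formula, $Q_k$ can be
extended continuously to $\Omega$ so that $Q_k\to\Lambda-Q$ uniformly. The
diagonals of complementary projections add up to $1$, and $n^*/k\to d-c>0$. So
Lemma~\ref{der}(iii) and Theorem~\ref{density}, applied to the degrees $n^*$,
give
\[
\mu_k^Q\to\bigl(1-\rho^{\Lambda-Q}_{[d-c]}\bigr)\sigma .
\]

For $0\le\varepsilon\le1$, the function
$\Lambda-\varepsilon Q=(1-\varepsilon)\Lambda+\varepsilon(\Lambda-Q)$ is convex
too, so $\mu_k^{\varepsilon Q}$ converges. By Lemma~\ref{der}(i),
\[
F_k(Q)=F_k(0)-2\int_0^1\!\!\int Q\,d\mu_k^{\varepsilon Q}\,d\varepsilon .
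\]
The right side converges, by Theorem~\ref{norms} and bounded convergence. It
remains to apply Lemma~\ref{crit}.\hfill$\square$

\section{On the role of the constraint}\label{examples}

Let $Q(t)=\ip{Ht}t/2$, where $H$ is positive definite, and suppose that
$\{\ip{Ht}t\le2c\}\subset\Int\Omega$. If the lattice is replaced by Lebesgue
measure on $\R^d$, a linear change of variables turns the orthogonal polynomials
into products of Hermite polynomials. The limit density is then the familiar
one,
\begin{equation}\label{TF}
\rho_0(t)=\frac{v_d\sqrt{\det H}}{(2\pi)^d}\,\bigl(2c-\ip{Ht}t\bigr)_+^{d/2},
\end{equation}
where $v_d$ is the volume of the unit ball.

\begin{example}\label{ex1}
Put $N(\zeta)^2:=\ip{H^{-1}\xi}\xi+\ip{H^{-1}\theta}\theta$, and assume that
\begin{equation}\label{pack}
2c<\pi^2\min_{m\in\Z^d\setminus\{0\}}\ip{H^{-1}m}m .
\end{equation}
Then the closed ball $N^2\le2c$ embeds in $Y$, and near it $\varphi-N^2/4$ is
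pluriharmonic. Consider the function that equals
\[
\varphi+c\log\frac N{\sqrt{2c}}+\frac{2c-N^2}4
\]
on this ball and $\varphi$ elsewhere. The two pieces are psh and match to first
order, so it is a competitor in \eqref{env}. By the three circles theorem it is
the largest one. Thus $D_c=\{N^2<2c\}$, and \eqref{formula} gives
$\rho^Q_{[c]}=\rho_0$.
\end{example}

For $d=1$, condition \eqref{pack} says exactly that $\max\rho_0<1$. This agrees
with the theory for kernels, where an unconstrained minimizer that satisfies the
constraint also solves the constrained problem. For $d\ge2$, \eqref{pack} is a
lattice packing condition, and it cannot be replaced by $\max\rho_0<1$.

\begin{example}\label{ex2}
Let $d=2$, $c=1$ and $H=\operatorname{diag}(12,1/12)$, and let $\Omega$ be a large
square centred at $0$. Then $\rho_0\le1/(2\pi)$, so the unconstrained equilibrium
measure lies strictly below the constraint.

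However, a set $S$ with $\Delta(S)\ne0$ has at most $n+1$ points on any line. By
Theorem~\ref{exist}, the projection of $\lambda_1^Q$ to the first axis therefore
has density at most $1$. The projection of \eqref{TF} has a continuous density,
whose value at $0$ is $2\sqrt{24}/(3\pi)>1$. Hence
$\lambda_1^Q\ne\rho_0\,\sigma$.
\end{example}

\end{document}
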